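\documentclass[aps,prl,onecolumn,amsmath,amssymb]{revtex4-1}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cZ}{\mathcal{Z}}

\begin{document}

\title{Peierls Order and Supersolidity of Hardcore Bosons on a Dynamical Lattice\\ in Two and Three Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that half-filled hardcore bosons, coupled to two-level systems on the bonds, undergo a Peierls transition in more than one dimension. The proof covers the honeycomb lattice, the three-dimensional sodalite lattice and their analogs in every higher dimension. For every boson-spin coupling $0<\alpha<t$, however weak, there is an interval of spin splittings in which translational symmetry is spontaneously broken. The order survives at small positive temperature and under weak quantum fluctuations of the lattice. In three dimensions and at weak coupling it coexists with Bose-Einstein condensation, giving a Peierls supersolid. The main tool is a strict form of reflection positivity, which assigns a positive energy to every lattice defect without assuming a spectral gap.
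\end{abstract}

\maketitle

\paragraph{Introduction --}

A chain of fermions lowers its energy by distorting the lattice so that a gap opens at the Fermi points \cite{peierls}. Gonz\'alez-Cuadra, Grzybowski, Dauphin and Lewenstein \cite{source} found numerically that strongly repulsive bosons do the same when their hopping is controlled by spins on the bonds. They raised the question of whether the effect extends to two dimensions. Later work on chains addressed the topology of the ordered phases \cite{sbti} and the role of the transverse field \cite{watanabe}, and found Peierls supersolids in a model with interacting spins \cite{chanda}. A two-dimensional Peierls insulator has been reported for bosons coupled to cavity modes \cite{fraxanet}. These studies concern ground states, and they rest on numerics or approximations whenever the bosons are not equivalent to free fermions.

For static lattices, the possible distortions of half-filled chains are known rigorously \cite{kl,ln}. On the honeycomb lattice, Frank and Lieb \cite{fl} proved that the energy density of the Peierls-Hubbard model is minimized by a reflection-symmetric pattern with at most six sites per cell. Their theorem leaves open whether this pattern is distorted, and whether other configurations cost more energy. Gontier, Roussign\'e and S\'er\'e \cite{grs} showed that free fermions with elastic bonds acquire a Kekul\'e distortion if the lattice is soft, and none if it is stiff. Simulations of a honeycomb antiferromagnet coupled to phonons also find Kekul\'e order only beyond a critical coupling \cite{weber}.

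In this letter, we prove that the hardcore limit of the model of Ref.~\cite{source} has a Bond Order Wave (BOW) phase in every dimension $d\ge2$, where hardcore bosons are not free fermions. No threshold on the coupling is needed, and the result holds at positive temperature with quantum spins. For $d=3$ we also prove that the bosons can remain condensed in the ordered phase. To our knowledge, these are the first proofs of a bosonic Peierls transition in $d\geq2$ and of a Peierls supersolid. They are restricted to infinite on-site repulsion and half filling.

\paragraph{Model --}

We place hardcore bosons $b_x$ on the sites and a spin $1/2$ on each bond $e=xy$, with
\begin{equation}\label{H}
H=-\sum_{e=xy}(t+\alpha\sigma^z_e)\,(b_x^\dagger b_y+b_y^\dagger b_x)+\frac\Delta2\sum_e\sigma^z_e+\beta\sum_e\sigma^x_e ,\qquad 0<\alpha<t .
\end{equation}
The chemical potential is zero, so the mean density is $1/2$. As in Ref.~\cite{source}, $\beta$ is the transverse field. The temperature is $T$.

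Put $z=d+1$. In the $d$-dimensional space $\{r\in\mathbb R^{z}:\sum_i r_i=0\}$, the \emph{mirrors} $r_i-r_j\in\ZZ$ cut out congruent simplices, called \emph{alcoves}. The sites are the centers of the alcoves, and a bond joins two alcoves with a common facet. This bipartite lattice has coordination number $z$. It is the chain for $d=1$, the honeycomb lattice for $d=2$ and the sodalite lattice for $d=3$.

The vertices of the alcoves form the lattice $P$ of translations. A vector $p\in P$ has \emph{type} $\sum_i(p_i-p_z)\bmod z$, and each alcove has one vertex of each type. The \emph{color} of a facet, and of the bond through it, is the type of the opposite vertex. Each site therefore has one bond of each color. Reflections in mirrors preserve colors, while a translation by $p$ adds the type of $p$ to all of them. In particular, all bonds are equivalent.

For $S\subset\ZZ_z$, the \emph{pattern} $\sigma^S$ has spins up exactly on the bonds with color in $S$. The patterns $S=\emptyset$ and $S=\ZZ_z$ are uniform. Every other pattern breaks translational symmetry. These are the two dimerizations for $d=1$ and the Kekul\'e patterns for $d=2$.

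We work on the torus with period lattice $LzP$, which has $N$ sites. A \emph{limit state} $\omega$ is any limit point of its Gibbs states as $L\to\infty$.

\paragraph{Static Lattice --}

At $\beta=0$ the spins $\sigma_e=\pm1$ are classical. Let $E(\sigma)$ be the ground state energy at fixed $\sigma$. The energy per site of a pattern is
\begin{equation}
\varepsilon(S)=\varepsilon_B(S)+\tfrac{\Delta}{4}\,(2|S|-z),
\end{equation}
where $\varepsilon_B$ is the bosonic part. We write $\varepsilon_{\min}=\min_S\varepsilon(S)$. Neither uniform pattern attains this minimum exactly when $\Delta_c^-<\Delta<\Delta_c^+$, where
\begin{equation}\label{window}
\Delta_c^+=\max_{S\ne\emptyset}\frac{2[\varepsilon_B(\emptyset)-\varepsilon_B(S)]}{|S|},\qquad
\Delta_c^-=\min_{S\ne\ZZ_z}\frac{2[\varepsilon_B(S)-\varepsilon_B(\ZZ_z)]}{z-|S|}.
\end{equation}
For $d=1$ these are the critical points computed in Ref.~\cite{source}.

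In a general configuration, let $S_x$ be the set of colors of the up bonds at $x$. A bond $xy$ is a \emph{defect} if $S_x\neq S_y$, and $D(\sigma)$ is the number of defects. Let $\varepsilon_0<0$ be the energy per site of hardcore bosons with unit hopping.

\medskip\noindent\textbf{Theorem 1.} \emph{Let $d\ge2$ and $0<\alpha<t$. There are constants $c,C>0$ such that, for all $L$, $\Delta$ and $\sigma$,}
\begin{equation}\label{peierlscond}
E(\sigma)\ \ge\ \sum_x\varepsilon(S_x)+c\,D(\sigma)-CL^{d-1}.
\end{equation}
\emph{The interval $(\Delta_c^-,\Delta_c^+)$ is not empty: it contains $\Delta_*=4\alpha|\varepsilon_0|/z$.}
\medskip

With $c=0$, Eq.~\eqref{peierlscond} is a bosonic counterpart of the bound of Ref.~\cite{fl}. The new statement is $c>0$. It is proved in the Supplementary Material, as are Theorems 2 and 3.

The second assertion follows from the first. Take as trial state the equal mixture of the ground states for uniform hopping. It gives every bond the same hopping energy, so
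\begin{equation}
E(\sigma)\le N\big[t\varepsilon_0+(\alpha\varepsilon_0+z\Delta/4)\,\bar\sigma\big]+O(L^{d-1}),
\end{equation}
where $\bar\sigma$ is the mean spin. At $\Delta=\Delta_*$ the bracket equals $t\varepsilon_0=\varepsilon(\emptyset)=\varepsilon(\ZZ_z)$ for every $\sigma$. Choose a periodic $\sigma$ with a density $\rho_D>0$ of defects. Then Eq.~\eqref{peierlscond} gives $\varepsilon_{\min}\le t\varepsilon_0-c\rho_D$, so neither uniform pattern is a minimizer.

This argument uses no Fermi surface and no divergent susceptibility. At $\Delta_*$, two-valued bonds have no stiffness, in the sense that no configuration costs more than a uniform one. Reflection positivity then selects a symmetric distortion. This is why the threshold found for elastic bonds \cite{grs,weber} is absent.

\paragraph{Dynamical Lattice --}

We now allow $\beta\ne0$ and $T>0$. A state $\omega$ defines a probability distribution for the commuting variables $\sigma^z_e$.

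\medskip\noindent\textbf{Theorem 2.} \emph{Let $d\ge2$, $0<\alpha<t$ and $\Delta_c^-<\Delta<\Delta_c^+$. For every $\eta>0$ there are $T_0,\beta_0>0$ such that the following holds in every limit state with $0<T\le T_0$ and $|\beta|\le\beta_0$. Almost surely there is exactly one $S$ for which $\{x:S_x=S\}$ has an infinite connected component. This random $S$ minimizes $\varepsilon$ and is not uniform. Each spin differs from $\sigma^S$ with probability at most $\eta$. For every bond $e$ and arbitrarily long $p\in P$,}
\begin{equation}\label{lro}
\omega(\sigma^z_e\sigma^z_{e+p})\ge1-4\eta\quad(p\text{ of type }0),\qquad
\omega(\sigma^z_e\sigma^z_{e+p})\le1-\frac4z+4\eta\quad(p\text{ of type }1).
\end{equation}

For $\eta<1/2z$ the correlations oscillate without decay, which is long-range BOW order. On the honeycomb lattice it is Kekul\'e order with a tripled unit cell. The bosons thus select the wavevector that connects the Dirac points of fermions, much as they select $2k_F$ on the chain \cite{source}. At high temperature correlations decay, so a Peierls transition takes place at some $T>0$. The bounds are uniform in $T\le T_0$ and pass to the ground states obtained as $T\to0$.

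\paragraph{Peierls Supersolid --}

In one dimension the half-filled BOW is an insulator. In three dimensions the bosons can stay condensed. Define the condensate density by $\rho_0=\lim_\Lambda|\Lambda|^{-2}\sum_{x,y\in\Lambda}\omega(b_x^\dagger b_y)$, along growing boxes $\Lambda$.

\medskip\noindent\textbf{Theorem 3.} \emph{Let $d=3$, $0<\alpha\le t/100$ and $0<T\le10^{-4}\,t$. For all $\Delta$ and $\beta$, every limit state has $\rho_0\ge3\times10^{-4}$. Hence, for $\Delta_c^-<\Delta<\Delta_c^+$ and small $T$ and $|\beta|$, Bose-Einstein condensation coexists with BOW order.}
\medskip

The coexistence does not come from mixing a solid with a uniform superfluid. The pattern $S$ of Theorem 2 is determined by the spins at infinity. It therefore takes a definite nonuniform value in almost every pure phase contained in $\omega$, including the condensed ones.

\paragraph{Experimental implementation --}

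The scheme of Ref.~\cite{source} places one trapped two-level atom on each bond. For a honeycomb optical lattice \cite{tarruell}, these atoms would form a kagome array. The order of Theorem 2 would appear as peaks of their spin structure factor at the corners of the Brillouin zone. Our proof gives no realistic values for $T_0$, $\beta_0$ or the width of the interval \eqref{window}, so these remain to be estimated.

\paragraph{Summary --}

We proved a Peierls transition for hardcore bosons on a dynamical lattice in every dimension $d\ge2$, at arbitrarily weak coupling and positive temperature, and a supersolid phase for $d=3$. The proofs use reflection positivity, which here relies on particle-hole symmetry. They do not cover finite repulsion, other densities or the incommensurate phases of Ref.~\cite{source}.

\clearpage
\begin{center}\textbf{\large Supplementary Material}\end{center}

\noindent We first establish a chessboard estimate for these lattices. We then prove Eq.~\eqref{peierlscond}, Theorem 2 and Theorem 3, in this order. Throughout, $d\ge2$, and $C$ denotes constants that do not depend on the volume.

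\section{Chessboard Estimate}

A rotation of the site variables, and a change of sign of $\sigma^x$ if necessary, bring Eq.~\eqref{H} to the form
\begin{equation}\label{HXZ}
H=-\sum_{e=xy}J_e\,(X_xX_y+Z_xZ_y)+\sum_e\Big(\frac\Delta2\sigma^z_e-|\beta|\sigma^x_e\Big),\qquad J_e=\frac{t+\alpha\sigma^z_e}{2}.
\end{equation}
Here $X,Y,Z$ are Pauli matrices, and $J_e$ takes the values $J_\pm=(t\pm\alpha)/2>0$. In the basis of $Z$ and $\sigma^z$, the matrix $H$ is real with nonpositive off-diagonal entries. Particle number conservation becomes invariance under rotations of the $XZ$ plane, and $\langle b_x^\dagger b_y\rangle=\frac12\langle Z_xZ_y\rangle$ for $x\neq y$.

The mirrors are not mutually orthogonal, so the usual chessboard estimate on the torus \cite{fils} is not available. Following Frank and Lieb \cite{fl}, we reflect in one family of parallel mirrors at a time and accept surface errors.

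The \emph{cells} will be either the alcoves or the \emph{large cells} obtained by dilating all alcoves by $z$. For large cells we use only the mirrors $r_i-r_j\in z\ZZ$. A \emph{labeling} $\phi$ assigns to each cell $\mathsf c$ an element $\phi_{\mathsf c}$ of a finite set. We allow either all labelings, or only the labelings $x\mapsto S_x$ that come from spin configurations.

A family of parallel mirrors cuts space into slabs. A \emph{cylinder} is obtained by closing $2n$ consecutive slabs periodically, with $n$ a large multiple of $z$, and keeping the cells whose centers lie within distance $n$ of a fixed normal line. Each mirror of the family, together with the opposite one, cuts the cylinder into two halves $\Lambda^\pm$. Let $\phi^\pm$ be the reflection-symmetric labeling that agrees with $\phi$ on $\Lambda^\pm$. Both classes of labelings are closed under this operation.

\medskip\noindent\textbf{Lemma 1.} \emph{Let $F_\Lambda(\phi)$ be defined for finite unions $\Lambda$ of cells, in space, on cylinders and on tori. Assume that}

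\emph{(i) $F$ is invariant under the reflections and under $zP$, and is additive up to a constant per cut facet when $\Lambda$ is cut into pieces or cut open;}

\emph{(ii) on cylinders, $F(\phi)\ge\frac12[F(\phi^+)+F(\phi^-)]$.}

\noindent\emph{Let $f(\mathsf a)$ be the limit of $F$ per cell for the constant labeling $\mathsf a$. Then, on the torus and uniformly in $\phi$,}
\begin{equation}\label{chess}
F(\phi)\ge\sum_{\mathsf c}f(\phi_{\mathsf c})-CL^{d-1}.
\end{equation}
\emph{For constant labelings, equality holds up to $O(L^{d-1})$.}

\medskip\noindent\emph{Proof.} By (i), a labeling that is periodic under a finite-index subgroup of $zP$ has a limiting value $f(\phi)$ per cell, independent of boundary conditions. A labeling of the torus is periodic, and $F(\phi)$ differs from $f(\phi)$ times the number of cells by at most $CL^{d-1}$. It therefore suffices to show $f(\phi)\ge\bar f(\phi)$ for periodic $\phi$, where $\bar f(\phi)$ is the spatial mean of $f(\phi_{\mathsf c})$.

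Fix a family of mirrors. Let $\phi^{(j)}$ be the labeling that agrees with $\phi$ on slab $j$ and is invariant under all reflections of the family. It is again periodic. On a cylinder, put $\tilde F(\phi)=F(\phi)-\frac1{2n}\sum_jF(\phi^{(j)})$. The subtracted term is the mean of its values at $\phi^+$ and $\phi^-$, so $\tilde F$ also obeys (ii). Both reflections of a minimizer of $\tilde F$ are thus minimizers.

Reflecting at the end of a run of slabs that are mirror images of each other doubles the run, until it fills the cylinder. Hence some minimizer has the form $\phi^{(j)}$, where $\tilde F=0$. This shows $\tilde F\ge0$, and letting $n\to\infty$ gives
\begin{equation}\label{fold}
f(\phi)\ge\mathbb E_j\,f(\phi^{(j)}),
\end{equation}
with $j$ uniform over a period.

Let $\iota(\phi)$ be the number, per cell, of facets that separate different labels. The replacement $\phi\to\phi^{(j)}$ preserves $\bar f$ on average. It lowers $\iota$ on average by the contribution of the facets lying in the mirrors of the family. There are $M=dz/2$ families, and we always choose one with the largest contribution. After $k$ steps we have a random periodic labeling $\phi_k$ with
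\[
f(\phi)\ge\mathbb Ef(\phi_k),\qquad\mathbb E\bar f(\phi_k)=\bar f(\phi),\qquad\mathbb E\,\iota(\phi_k)\le(1-1/M)^k\iota(\phi).
\]
Cut space into boxes of side $R$. All but a fraction $CR^d\iota$ of them carry a constant label, so (i) gives $|f-\bar f|\le C/R+CR^d\iota$. Let $k\to\infty$ and then $R\to\infty$. $\square$

\section{Defects in a Static Lattice}

Let $E^B_\Lambda(\sigma)$ be the bosonic ground state energy in $\Lambda$. Let $D_\Lambda(\sigma)$ count the defects $xy$ for which all sites within distance two of $x$ or $y$ lie in $\Lambda$.

\medskip\noindent\textbf{Lemma 2.} \emph{There is $c=c(d,t,\alpha)>0$ with the following property. Cut a cylinder into halves, and let $D_\times$ of the defects counted by $D_\Lambda$ cross the cut. Then}
\begin{equation}\label{strict}
E^B_\Lambda(\sigma)\ge\tfrac12\big[E^B_\Lambda(\sigma^+)+E^B_\Lambda(\sigma^-)\big]+c\,D_\times .
\end{equation}

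Since $D_\Lambda(\sigma^+)+D_\Lambda(\sigma^-)=2[D_\Lambda(\sigma)-D_\times]$, the function $F=E^B_\Lambda-cD_\Lambda$ then satisfies the hypotheses of Lemma 1, with labels $S_x$ and $f(S)=\varepsilon_B(S)$. Adding the term in $\Delta$ to Eq.~\eqref{chess} gives Eq.~\eqref{peierlscond}.

The rest of this section proves Lemma 2. Reflection positivity is a Cauchy-Schwarz inequality between two vectors, one for each half. For each defect we construct a bounded operator that tells these vectors apart, and use it to improve the inequality.

\subsection{A Weighted Reflection Inequality}

Identify the two halves by the reflection. The bosonic Hamiltonian becomes
\[
H_B=H_+\otimes1+1\otimes H_--\sum_aJ_a\,(X_a\otimes X_a+Z_a\otimes Z_a),
\]
where $a$ runs over the sites of $\Lambda^+$ that have a crossing bond. The Hamiltonians $H_{\pm\pm}$ of $\sigma^\pm$ have $H_\pm$ in both factors and the same $J_a$. We abbreviate the three ground state energies by $E$ and $E_\pm$.

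A \emph{history} $\xi$ on the time interval $[0,\ell]$ is a finite list of times $\tau_1<\dots<\tau_k$ with operators $A_i\in\{X_{a_i},Z_{a_i}\}$. Histories carry the finite measure $d\xi=\prod_iJ_{a_i}d\tau_i$, and the empty history has mass one. With
\[
G_\pm(\xi)=e^{-(\ell-\tau_k)H_\pm}A_k\cdots e^{-(\tau_2-\tau_1)H_\pm}A_1e^{-\tau_1H_\pm},
\]
the Dyson series reads $e^{-\ell H_B}=\int G_+(\xi)\otimes G_-(\xi)\,d\xi$. The real Hilbert space $\mathcal K=L^2(d\xi)$ is a tensor product $\bigotimes_a\mathcal K_a$ over the crossing bonds. For a bounded operator $B$ on $\mathcal K$, acting on the variable $\xi$, define
\[
\Phi_\pm(B)=\int G_\pm(\xi)\otimes(BG_\pm)(\xi)\,d\xi .
\]
Then $\Phi_\pm(1)=e^{-\ell H_{\pm\pm}}$.

Put $\Psi_\pm(\xi_1,\dots,\xi_n)=\tr[G_\pm(\xi_n)\cdots G_\pm(\xi_1)]$. If $B$ is positive and invertible and $B'\ge B^{-1}$, then
\[
\big(\tr e^{-n\ell H_B}\big)^2=\langle\Psi_+,\Psi_-\rangle^2\le\langle\Psi_+,B^{\otimes n}\Psi_+\rangle\,\langle\Psi_-,B'^{\otimes n}\Psi_-\rangle=\tr\Phi_+(B)^n\;\tr\Phi_-(B')^n .
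\]
Taking $n$-th roots and letting $n\to\infty$ gives
\begin{equation}\label{weighted}
e^{-2\ell E}\le\|\Phi_+(B)\|\,\|\Phi_-(B')\| .
\end{equation}
The choice $B=B'=1$ is the usual reflection inequality.

\subsection{Detecting a Defect}

Suppose that the crossing bond at $a$ is one of the $D_\times$ defects. Then $a$ has a neighbor $m\in\Lambda^+$ such that $j=J_{am}$ has different values in $H_+$ and $H_-$. The path that alternates the colors of $am$ and of the crossing bond closes into a square or a hexagon, because the dihedral angles of an alcove are $\pi/2$ or $\pi/3$. The mirror bisects this polygon and crosses it in a second bond, whose end in $\Lambda^+$ we call $a'$. Define
\[
u=Z_a\sum_yJ_{ay}Z_y,\qquad v=X_{a'}\sum_yJ_{a'y}X_y,
\]
with sums over neighbors in $\Lambda^+$.

For a square, $a'=m$ and $[u,X_{a'}]=2jZ_aZ_mX_m$. Thus
\begin{equation}\label{sq}
[u,X_{a'}]^2=-4j^2 .
\end{equation}
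For a hexagon, $a$ and $a'$ are not adjacent, and $m$ is their only common neighbor. With $j'=J_{a'm}$ we find $[u,v]=2jj'Z_aX_{a'}Z_mX_m$ and $[u,[u,v]]=4j^2j'X_{a'}X_m$. Thus
\begin{equation}\label{hex}
[u,v]^2=-4j^2j'^2,\qquad[u,[u,v]]^2=16j^4j'^2 .
\end{equation}
These two numbers determine $j$.

In both cases we obtain a polynomial $Q_a$ of degree at most six in the letters $u,v,X_{a'}$. It equals a scalar $\kappa_a^+$ for the couplings of $H_+$, and a different scalar $\kappa^-_a$ for those of $H_-$. Only finitely many values occur. After changing the sign of $Q_a$ if necessary,
\begin{equation}\label{kappa}
\kappa_a^--\kappa_a^+\ge\kappa_0,\qquad\kappa_0=\kappa_0(t,\alpha)>0 .
\end{equation}

Next we encode $Q_a$ in a vector of $\mathcal K_a\otimes\mathcal K_{a'}$. Let $0<\delta\le1$ and $\ell=12\delta$, and divide $[0,\ell]$ into six slots of length $2\delta$. For each monomial of $Q_a$, assign its letters to consecutive slots, the rightmost letter first. Define a signed measure on the histories of the two crossing bonds as a product over slots:
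\begin{itemize}
\item For the letter $u$, take $(2\delta)^{-1}$ times the difference of two probability measures. The first has no event. The second has two events $X_a$, at independent uniform times $\tau$ and $\tau'$ in the first and second halves of the slot.
\item For $v$, do the same with $Z_{a'}$ in place of $X_a$.
\item For $X_{a'}$, take one event $X_{a'}$ at a uniform time.
\item An unused slot has no event.
\end{itemize}
Summing over the monomials with their coefficients gives a signed measure $q_a(\xi)\,d\xi$. Since all couplings are at least $J_->0$, the norm of $q_a$ is bounded in terms of $\delta$, $t$ and $\alpha$. With $|0\rangle$ the indicator of the empty history, put
\[
g_a=\tfrac12\big(|0\rangle\langle q_a|+|q_a\rangle\langle0|\big)\quad\text{on }\mathcal K_a\otimes\mathcal K_{a'} .
\]

Among the $D_\times$ defects, choose a subfamily $\mathcal D$ with mutual distances greater than ten and $|\mathcal D|\ge c_dD_\times$, where $c_d>0$ depends only on $d$. We claim that, for every $\mathcal E\subset\mathcal D$,
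\begin{equation}\label{key}
\Big\|\Phi_\pm\Big(\prod_{a\in\mathcal E}(g_a-\kappa_a^\pm)\Big)\Big\|\le(C_1\delta)^{|\mathcal E|}\,e^{-\ell E_\pm},
\end{equation}
where $C_1$ depends only on $d$, $t$ and $\alpha$.

We prove this for the upper sign; the other case is identical. For $a\in\mathcal E$, let the cluster $K_a$ consist of $a$, $a'$ and their neighbors in $\Lambda^+$, taken in both tensor factors. No bond touches two clusters. Let $H'$ be $H_{++}$ with all terms that touch a cluster removed. A ground state of $H'$ that is maximally mixed on the clusters gives zero expectation to the removed terms. Hence $H'\ge E_+$, and $\|e^{-\tau H'}\|\le e^{-\tau E_+}$.

Each factor in Eq.~\eqref{key} has three parts. The part $-\kappa_a^+$ leaves the evolution unchanged. The parts $|0\rangle\langle q_a|$ and $|q_a\rangle\langle0|$ switch off the two crossing bonds and insert operators, distributed according to $q_a\,d\xi$, in one of the two tensor factors. Expand the resulting evolution in a Dyson series around $H'$. We call the occurrences of the removed terms \emph{vertices}. Each vertex is a product of two Pauli matrices with weight $J\,d\tau$, and it belongs to one cluster. The total weight of all terms with $n$ vertices at a given cluster is at most $(C\delta)^n/n!$.

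Consider a slot with the letter $u$. The inserted $X_a$ commutes with $H'$ and with everything that belongs to other clusters. Because the crossing bond is off, the only vertices that anticommute with it are the terms of $u$ in the same tensor factor. The two insertions therefore cancel, leaving a sign. After taking the difference, the slot contributes the factor
\[
\delta^{-1}\,\mathrm{Prob}\{\text{an odd number of terms of }u\text{ occur between }\tau\text{ and }\tau'\}.
\]
The same holds for $v$.

For a monomial with $k$ letters $u$ or $v$, the terms with fewer than $k$ vertices at $K_a$ thus vanish. Call the terms with exactly $k$ vertices \emph{leading}. They have one vertex of the required kind in each of these $k$ slots. All their operators are supported in $K_a$, so they commute with $H'$ and with the operators of other clusters. Since the mean of $\tau'-\tau$ is $\delta$, they add up to the monomial itself, whatever happens at the other clusters. The terms with more vertices have total absolute weight at most $\delta^{-k}\sum_{n>k}(C\delta)^n/n!\le C'\delta$.

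The leading terms of $g_a$ therefore add up to $\frac12(1\otimes Q_a+Q_a\otimes1)=\kappa_a^+$. This cancels exactly against the term of $-\kappa_a^+$ with no vertex at $K_a$. What remains at each cluster has total absolute weight at most $C_1\delta$. Every remaining operator product consists of Pauli matrices and factors $e^{-\tau H'}$ of total duration $\ell$, so its norm is at most $e^{-\ell E_+}$. This proves Eq.~\eqref{key}.

\subsection{Energy Cost}

Fix $\delta$ so that $C_1\delta\le\kappa_0/8$. Put $y_a=g_a-\frac12(\kappa_a^++\kappa_a^-)$ and $d_a=\frac12(\kappa_a^--\kappa_a^+)\ge\kappa_0/2$. Let $\Gamma=\Gamma(d,t,\alpha)$ bound both $\|y_a\|$ and $d_a$. Fix $s>0$ with $s\Gamma\le\frac12$ and $2s\Gamma^2\le\kappa_0/8$, and define
\begin{align*}
B&=\prod_{a\in\mathcal D}(1+sy_a)=\prod_{a\in\mathcal D}\big[1-sd_a+s(g_a-\kappa_a^+)\big],\\
B'&=\prod_{a\in\mathcal D}(1-sy_a+2s^2\Gamma^2)=\prod_{a\in\mathcal D}\big[1-sd_a+2s^2\Gamma^2-s(g_a-\kappa_a^-)\big].
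\end{align*}
Different $a$ act on different tensor factors of $\mathcal K$, so $B$ is positive and invertible and $B'\ge B^{-1}$. Expanding the products and using Eq.~\eqref{key} gives
\[
\|\Phi_+(B)\|\le(1-s\kappa_0/4)^{|\mathcal D|}e^{-\ell E_+},\qquad\|\Phi_-(B')\|\le(1-s\kappa_0/4)^{|\mathcal D|}e^{-\ell E_-}.
\]
Equation \eqref{weighted} now yields Eq.~\eqref{strict} with $c=c_d\,s\kappa_0/4\ell$. This completes the proofs of Lemma 2 and Theorem 1. $\square$

\section{Bond Order at Positive Temperature}

\subsection{Local Estimates}

A large cell is \emph{good} if all its sites have the same $S_x$ and this set minimizes $\varepsilon$. Let $\chi_{\mathsf c}$ be the projection onto the spin configurations in which $\mathsf c$ is not good. We use two modified partition functions on the torus.

(A) The labels $\phi_{\mathsf c}\in\{0,1\}$ sit on large cells, $\lambda>0$ is fixed, and $\cZ(\phi)=\tr\big[e^{-H/T}e^{\lambda\sum_{\mathsf c}\phi_{\mathsf c}\chi_{\mathsf c}}\big]$.

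(B) The labels $\phi_x$ sit on sites and belong to a finite set of real numbers. Here $\cZ(\phi)=\tr e^{-H(\phi)/T}$, with
\[
H(\phi)=H+\frac{J_-}2\sum_{xy}\big[(\phi_x-\phi_y)^2-2(\phi_x-\phi_y)(Z_x-Z_y)\big].
\]

Expand in the paths $\sigma(\tau)$ of the bond spins. After dividing by the partition function of the free spins, these paths are independent and have a probability distribution. Then $\cZ$ is the average over paths of a time-ordered bosonic trace, multiplied in case (A) by a weight that depends on $\sigma(0)$. This defines $\cZ_\Lambda$ for every union of cells. We check that $F=-\log\cZ_\Lambda$ satisfies the hypotheses of Lemma 1.

For (ii), fix the spin paths on the crossing bonds and expand in the crossing terms of the bosonic Hamiltonian. In case (B) these are, up to terms that belong to one half,
\[
-J_eX_xX_y-(J_e-J_-)Z_xZ_y-J_-(Z_x-\phi_x)(Z_y-\phi_y).
\]
All matrices are real and the three couplings are nonnegative. After averaging over the remaining spin paths, $\cZ(\phi)$ is the integral, against a positive measure, of a product of two real functions, one for each half. The Cauchy-Schwarz inequality gives $\cZ(\phi)^2\le\cZ(\phi^+)\cZ(\phi^-)$.

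For (i), case (B) follows from $|\log\tr e^{A}-\log\tr e^{A'}|\le\|A-A'\|$. In case (A), dropping the weight of a cell changes $F$ by at most $\lambda$, so it remains to control the removal of a hopping term. We use the loop representation \cite{loops}. One has $XX+ZZ=\mathsf T+\mathsf Q-1$, where $\mathsf T$ exchanges the two sites and $\mathsf Q=\sum_{i,i'}|ii\rangle\langle i'i'|$. The trace of a product of such operators is $2^{\#\text{loops}}$, and inserting one more factor changes the number of loops by at most one. For fixed spin paths, switching on one bond therefore multiplies the bosonic trace by a number between $1$ and $e^{3J_+/T}$. This proves (i).

The next lemma removes the surface error from Eq.~\eqref{chess}. It repeats the local event throughout the volume, an idea used by Biskup and Koteck\'y \cite{bk} and by Hadas and Peled \cite{hp}.

\medskip\noindent\textbf{Lemma 3.} \emph{In both cases, if $\phi$ vanishes outside a finite set, then}
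\[
\limsup_{L\to\infty}\frac{\cZ(\phi)}{\cZ(0)}\le r,\qquad r=\exp\sum_{\mathsf c}\big[f(0)-f(\phi_{\mathsf c})\big].
\]

\noindent\emph{Proof.} The off-diagonal entries of $H$ are nonpositive, so $e^{-H/T}$ defines a probability measure on periodic paths of the variables $(Z_x,\sigma^z_e)$. In this measure $\cZ(\phi)/\cZ(0)=\mathbb EW$, where $W>0$ is a local function of the path, bounded uniformly in $L$.

Take $n\ge L^d/C$ well separated translates $W_i$ of $W$ by vectors of $zP$. Every product of some of them is the weight of the corresponding sum of translates of $\phi$. For $s>0$, expanding and applying Lemma 1 to each term gives
\[
\mathbb E\prod_{i=1}^n(1+sW_i)\le e^{CL^{d-1}}(1+sr)^n .
\]
By Jensen's inequality and translation invariance, $\limsup_L\mathbb E\log(1+sW)\le sr$. Use $\log(1+sW)\ge sW-s^2W^2/2$, divide by $s$ and let $s\to0$. $\square$

\subsection{Thermal and Quantum Fluctuations}

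Let $\mathcal N=\sum_{\mathsf c}\chi_{\mathsf c}$, and let $H_0$ be $H$ at $\beta=0$. A bad cell contains a defect or a site with $\varepsilon(S_x)>\varepsilon_{\min}$. By Theorem 1 there is $c'>0$ with
\begin{equation}\label{opbound}
H_0\ge N\varepsilon_{\min}+c'\mathcal N-CL^{d-1}.
\end{equation}
We turn this into an exponential bound, in the spirit of the localization argument of Fr\"ohlich and Lieb \cite{frl}.

Put $\tau_0=\lambda/c'$, and assume $T\le T_0=1/\tau_0$ and $|\beta|\le\beta_0=e^{-2\lambda}/\tau_0$. For any vector $\psi$, the vector $\psi_\tau=e^{c'\tau\mathcal N}e^{-\tau H}\psi$ satisfies
\[
\dot\psi_\tau=\Big(c'\mathcal N-H_0+|\beta|\sum_ee^{c'\tau\mathcal N}\sigma_e^xe^{-c'\tau\mathcal N}\Big)\psi_\tau .
\]
One spin flip changes $\mathcal N$ by at most two. For $\tau\le\tau_0$, each of the $zN/2$ terms of the sum thus has norm at most $e^{2\lambda}$. Together with Eq.~\eqref{opbound}, this gives
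\[
\|e^{\lambda\mathcal N}e^{-\tau_0H}\|\le\exp\big(-\tau_0N\varepsilon_{\min}+zN/2+C\tau_0L^{d-1}\big).
\]
A trial state with fixed spins shows that the ground state energy of $H$ obeys $E_0\le N\varepsilon_{\min}+CL^{d-1}$. The Hilbert space has dimension $2^{(1+z/2)N}$. Therefore
\[
\langle e^{\lambda\mathcal N}\rangle\le\|e^{\lambda\mathcal N}e^{-\tau_0H}\|\,\frac{\tr e^{-(1/T-\tau_0)H}}{\tr e^{-H/T}}\le\|e^{\lambda\mathcal N}e^{-\tau_0H}\|\;2^{(1+z/2)N}e^{\tau_0E_0}\le e^{(z+1)N+O(L^{d-1})}.
\]
A large cell has $z^d$ sites, so in case (A) we have $f(0)-f(1)\le(z+1)z^d$. Apply Lemma 3 to the labeling that equals one on $k$ given large cells. In every limit state,
\begin{equation}\label{bad}
\omega(\chi_{\mathsf c_1}\cdots\chi_{\mathsf c_k})\le\zeta^k,\qquad\zeta=e^{(z+1)z^d-\lambda}.
\end{equation}
We can make $\zeta$ as small as we wish by taking $\lambda$ large.

\subsection{Long-Range Order}

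Two good cells with a common facet carry the same pattern, because bonds of all colors cross this facet. To see this, write the facet as $z\mathsf F$, where $\mathsf F$ is a facet of an alcove. Since $d\ge2$, $\mathsf F$ has two vertices $p,p'$ of consecutive types. By convexity, $z\mathsf F$ contains the facets $\mathsf F+(z-1-i)p+ip'$ for $i=0,\dots,z-1$. These have $z$ different colors.

In the coordinates $r_i-r_z$, the lattice $P$ is $\ZZ^d$, and each cube of side $z$ with corners in $zP$ consists of $d!$ large cells. Call such a cube good if all its cells are good. By Eq.~\eqref{bad}, any $k$ given cubes are all bad with probability at most $(d!\,\zeta)^k$.

We now apply the standard Peierls argument on the lattice $\ZZ^d$ of cubes. The boundary of a connected cluster of good cubes, seen from one component of its complement, consists of bad cubes and is connected when diagonal steps are allowed \cite{timar}. There are at most $C^k$ such sets of size $k$ that contain or surround a given cube. For small $\zeta$, almost surely none is infinite. It follows that the good cubes have a unique infinite cluster and that all components of its complement are finite. A given cube lies outside this cluster with probability at most $C\zeta$.

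The infinite cluster carries a single minimizing pattern $S$, and no other value of $S_x$ can percolate. For $\Delta_c^-<\Delta<\Delta_c^+$ this pattern is not uniform. Choose $\lambda$ so that $C\zeta\le\eta$. Each spin then differs from $\sigma^S$ with probability at most $\eta$, and
\[
\big|\omega(\sigma^z_e\sigma^z_{e'})-\mathbb E\,\sigma_e^S\sigma^S_{e'}\big|\le4\eta .
\]
If $p$ has type $0$, then $\sigma^S_e\sigma^S_{e+p}=1$. If $p$ has type $1$, use the translation invariance of $\omega$ to average over the pairs $(e+ip,\,e+(i+1)p)$ with $i=0,\dots,z-1$. A nonuniform pattern changes sign at least twice around the cycle of colors, so its average is at most $1-4/z$. This proves Eq.~\eqref{lro} and Theorem 2. $\square$

\section{Condensation in Three Dimensions}

We follow the method of Dyson, Lieb and Simon \cite{dls}, with the sum rule of Kennedy, Lieb and Shastry \cite{kls}. Lemma 3 replaces Gaussian domination on the torus. From now on $z=4$.

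\subsection{Infrared Bound}

Let $\mathcal P$ be the adjacency matrix divided by $4$, and write $Z(h)=\sum_xh_xZ_x$. Let $(A,A)=\int_0^1\langle e^{sH/T}Ae^{-sH/T}A\rangle\,ds$ be the Duhamel function.

In case (B) every constant labeling gives $H(\phi)=H$, so $r=1$ in Lemma 3. Apply the lemma to $\phi=sh$, with $h$ real and finitely supported, and expand to second order in $s$. The linear term vanishes by symmetry, and the remainder is $O(s^3)$ uniformly in $L$. With $\mathcal L=4(1-\mathcal P)$, we obtain
\begin{equation}\label{gd}
\limsup_L\big(Z(\mathcal Lh),Z(\mathcal Lh)\big)\le\frac T{J_-}\langle h,\mathcal Lh\rangle .
\end{equation}

Let $\psi_n$ be real orthonormal eigenvectors of $\mathcal P$ on the torus, with eigenvalues $\gamma_n$. Define three measures on $[-1,1]$ by giving $\gamma_n$ the weights
\[
N^{-1},\qquad N^{-1}\langle Z(\psi_n)^2\rangle,\qquad N^{-1}\big(Z(\psi_n),Z(\psi_n)\big).
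\]
Along a subsequence of the one defining $\omega$, they converge weakly to measures $\nu$, $\nu^C$ and $\nu^D$. The density of states $\nu$ is symmetric, because the lattice is bipartite.

Take $h=R(\mathcal P)\delta_x$ in Eq.~\eqref{gd}, with $R$ a real polynomial. All sites are equivalent, so $4J_-\int(1-\gamma)^2R^2\,d\nu^D\le T\int(1-\gamma)R^2\,d\nu$. Since $R$ is arbitrary,
\begin{equation}\label{duh}
d\nu^D\le\frac{T}{4J_-(1-\gamma)}\,d\nu\quad\text{on }[-1,1).
\end{equation}

Put $K=\langle J_eX_xX_y\rangle=\langle J_eZ_xZ_y\rangle$ and $K'=\langle J_eY_xY_y\rangle$, which do not depend on the bond. For $A=Z(\psi_n)$, a direct computation gives $\langle[A,[H,A]]\rangle=16(K-\gamma_nK')$. This is nonnegative, and both $\gamma=\pm1$ occur, so $|K'|\le K$.

The Falk-Bruch inequality (Theorems 3.1 and 3.2 of Ref.~\cite{dls}, with $\coth x\le1+1/x$) states that
\[
\langle A^2\rangle\le(A,A)+\tfrac12\big[(A,A)\,\langle[A,[H,A]]\rangle/T\big]^{1/2}.
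\]
For each $\theta>0$ it implies $\langle A^2\rangle\le(1+\theta/2)(A,A)+2K(1+|\gamma_n|)/(\theta T)$. This linear inequality passes to the limiting measures. Inserting Eq.~\eqref{duh} and optimizing over rational $\theta$ at each $\gamma$ gives
\begin{equation}\label{ir}
d\nu^C\le\Bigg[\sqrt{\frac K{J_-}}\sqrt{\frac{1+|\gamma|}{1-\gamma}}+\frac T{4J_-(1-\gamma)}\Bigg]d\nu\quad\text{on }[-1,1),
\end{equation}
where $K$ now denotes its value in $\omega$.

The Bloch matrix of $\mathcal P$ has the eigenvalue $1$ only at zero momentum, and there the eigenvector is constant. By Bochner's theorem, the atom of $\nu^C$ at $\gamma=1$ is therefore $\lim_\Lambda|\Lambda|^{-2}\sum_{x,y\in\Lambda}\omega(Z_xZ_y)=2\rho_0$.

\subsection{Sum Rule}

For a bond $xy$ we have $\int\gamma\,d\nu^C=\omega(Z_xZ_y)=\omega(X_xX_y)\ge K/J_+$. The last step holds because $(J_+-J_e)X_xX_y$ and $e^{-H/T}$ have nonnegative entries. Dropping the negative $\gamma$ and using Eq.~\eqref{ir}, we find, with $y=\sqrt{K/J_-}$,
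\begin{equation}\label{sumrule}
2\rho_0\ge y\Big(\frac{J_-}{J_+}\,y-I\Big)-\frac{TG}{4J_-},\qquad
I=\int_0^1\gamma\sqrt{\frac{1+\gamma}{1-\gamma}}\,d\nu,\qquad G=\int\frac{d\nu}{1-\gamma}.
\end{equation}

To bound $y$, compare the Gibbs state with the product of its reduced state on the spins and the state with all $Z_x=1$. The two states have the same spin energy. Their hopping energies are $-4NK$ and at most $-2NJ_-$, respectively. By subadditivity, the entropy of the Gibbs state exceeds that of the product by at most $N\log2$. The variational principle gives $K\ge J_-/2-(T\log2)/4$.

Under the hypotheses of Theorem 3, $J_-/J_+\ge99/101$ and $4J_-\ge1.98\,t$, so $y\ge0.707$. We show below that $G<2.11$ and $I<0.692$. Equation \eqref{sumrule} then gives
\[
2\rho_0\ge0.707\,(0.693-0.692)-1.07\times10^{-4}=6\times10^{-4},
\]
which is the bound of Theorem 3.

\subsection{Lattice Integrals}

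Choose Cartesian coordinates in which $P=4\ZZ^3\cup[4\ZZ^3+(2,2,2)]$. The six sites of a unit cell form three pairs, $\pm(1,0,2)$, $\pm(2,1,0)$ and $\pm(0,2,1)$. The neighbors of $(1,0,2)$ are displaced by $(-1,\pm1,0)$ and $(1,0,\pm1)$. The other bonds follow by inversion and cyclic permutation of the axes.

Put $w_j=(e^{ik_j},e^{-ik_j})^{\mathsf T}$, supported on pair $j$. The block of the Bloch adjacency matrix between pairs $j$ and $j+1$ (mod 3) is $\bar w_jw_{j+1}^\dagger$. Thus $4\mathcal P(k)=V\Pi V^\dagger$, where $V$ has the columns $w_j,\bar w_j$, and the permutation matrix $\Pi$ exchanges the positions of $\bar w_j$ and $w_{j+1}$. It follows that
\[
\det[x-2\mathcal P(k)]=-\det\big[\tfrac12V^\dagger V-x\Pi\big].
\]
The last matrix is cyclic tridiagonal. Its diagonal entries are $1$, and its off-diagonal entries are $c_1,-x,c_2,-x,c_3,-x$, where $c_j=\cos2k_j$.

Let $\varpi=c_1c_2c_3$, and let $s_1,s_2,s_3$ be the elementary symmetric polynomials in the three numbers $1-c_j^2\in[0,1]$. Expanding the determinant gives
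\[
\det[x-2\mathcal P(k)]=x^6-3x^4-2\varpi x^3+s_1x^2-s_3 .
\]
The mean of $(1-\gamma)^{-1}$ over the six bands is one third of the logarithmic derivative of this polynomial at $x=2$. Writing $\mathbb E_k$ for the average over momenta,
\[
G=\frac12+\mathbb E_k\,\frac{24-\frac23s_1+\frac12s_3}{16(1-\varpi)+4s_1-s_3}.
\]
Since $3s_3\le s_1$, the numerator is at most $24$. Since $1-\varpi^2=s_1-s_2+s_3$ and $3s_3\le s_2$, we have $4s_1-s_3\ge4(1-\varpi^2)$. The denominator is thus at least $4(1-\varpi)(5+\varpi)$, and
\[
G\le\frac12+\mathbb E_k\frac1{1-\varpi}+\mathbb E_k\frac1{5+\varpi}.
\]
The first average is Watson's integral for the body-centered cubic lattice \cite{watson}, $\Gamma(1/4)^4/4\pi^3=1.3932\ldots$. The second equals $\mathbb E_k[5/(25-\varpi^2)]\le5/24$, because $\varpi$ is symmetrically distributed. Hence $G<2.11$.

Finally, put $A_0=\int(1-\gamma^2)^{-1/2}d\nu$ and $A_1=\int\gamma^2(1-\gamma^2)^{-1/2}d\nu$. We have $\int\gamma^2d\nu=1/4$ and, by symmetry, $\int\gamma^2(1-\gamma^2)^{-1}d\nu=G-1$. Three applications of the Cauchy-Schwarz inequality give
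\begin{gather*}
A_1\le\tfrac12\sqrt{G-1}<0.527,\qquad A_0=A_1+\int\sqrt{1-\gamma^2}\,d\nu\le A_1+\frac{\sqrt3}2<1.3931,\\
I=\frac12\int\frac{|\gamma|+\gamma^2}{\sqrt{1-\gamma^2}}\,d\nu\le\frac12\Big(\sqrt{A_0A_1}+A_1\Big)<0.692 .
\end{gather*}
This completes the proof of Theorem 3. $\square$

\end{document}
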